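\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\title{The stabilized implicit--explicit BDF2 scheme for gradient flows:\\ unconditional energy stability and the sharp step condition $\tau=o(\eps^{4/3})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classical stabilized implicit--explicit (IMEX) BDF2 scheme for the Allen--Cahn and Cahn--Hilliard equations, with time step $\tau$, interface width $\eps$ and the usual truncated potential. We prove that the original energy never exceeds its initial value, for all $\tau$ and $\eps$, once the stabilization constant exceeds a number depending only on the potential and the dimension. No auxiliary variable or Douglas--Dupont term is needed. We then determine which steps give the correct interface motion. For well-prepared data, the Allen--Cahn scheme converges to a smooth nonstationary mean curvature flow if and only if $\tau=o(\eps^{4/3})$, and the error in the phases is $O(\eps+\tau^{3/2}\eps^{-2})$. For the Cahn--Hilliard scheme the same exponent separates moving interfaces from frozen ones. Below it, the limit is a weak Mullins--Sekerka flow provided that the energies converge.
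\end{abstract}

\section{Introduction}
A phase field model moves an order parameter $\phi$ downhill in a free energy. The basic example is
\[
E(\phi)=\int_\Omega e(\phi)\,dx,\qquad e(\phi)=\frac\eps2|\nabla\phi|^2+\frac1\eps F(\phi),
\]
where $F$ is a double well. With $f=F'$, its gradient flows are
\begin{equation}\label{pde}
\partial_t\phi=G_H\Big(-\eps\Delta\phi+\frac1\eps f(\phi)\Big),\qquad
G_H=\begin{cases}-\eps^{-1}I,&H=L^2\ \text{(Allen--Cahn)},\\ \Delta,&H=H^{-1}\ \text{(Cahn--Hilliard)}.\end{cases}
\end{equation}
Both decrease $E$. Time is scaled so that interfaces have speed of order one. As $\eps\to0$ they follow mean curvature flow and Mullins--Sekerka flow, respectively. Energy stable schemes are meant to follow these motions with large steps. To do so, a scheme must control the energy and must also move the interfaces at the right speed.

We address both requirements for the standard second order linear scheme
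\begin{equation}\label{sbdf}
\frac{3\phi^{n}-4\phi^{n-1}+\phi^{n-2}}{2\tau}
=G_H\Big(-\eps\Delta\phi^{n}+\frac1\eps f(2\phi^{n-1}-\phi^{n-2})+\frac S\eps(\phi^{n}-2\phi^{n-1}+\phi^{n-2})\Big),
\end{equation}
which needs one constant coefficient solve per step. This stabilization goes back to Xu and Tang \cite{XT} and was applied to \eqref{pde} by Shen and Yang \cite{SY}. The available energy estimates for \eqref{sbdf} with fixed $S$ require $\tau\lesssim\eps^2$ for the $L^2$ flow and $\tau\lesssim\eps^3$ for the $H^{-1}$ flow \cite{WY1,WY2}. Wang and Yu \cite{WY1} point out that the schemes of \cite{XT} are very stable in practice although the proof of this is incomplete. They remove the restriction by adding a Douglas--Dupont term; see also \cite{YCWW}. Li and Qiao \cite{LQ} treat several second order variants with the quartic potential, with stabilization constants or step restrictions that degenerate as $\eps\to0$. In the recent paper \cite{HRX}, a bound on the indefinite extrapolation term is taken as an assumption.

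Another remedy is the scalar auxiliary variable approach \cite{SXY}. Hou and Qiao \cite{HQ}, whose paper is our starting point, multiply the explicit part of the chemical potential in \eqref{sbdf} by a scalar unknown. They prove that a modified energy decreases for step ratios up to $4.8645$, and that the scheme has order two for fixed $\eps$.

Much less is known about the accuracy of large steps. Error bounds polynomial in $1/\eps$, starting with Feng and Prohl \cite{FP} and including \cite{WY1,WY2}, need steps below $\eps^2$. First order convex splitting is known to slow the dynamics \cite{XLWB}, and Dondl et al.\ \cite{DOSW} identify its effective step as $O(\eps^2)$. Cheng, Li, Promislow and Wetton \cite{CLPW} compare many schemes by formal asymptotics of the local error, in which the exponent $4/3$ appears for some second order methods. Their rigorous large step result concerns backward Euler and radial solutions. We know of no convergence proof for a linear multistep scheme with $\tau\gg\eps^2$ and general interfaces.

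This paper has three main results.
\begin{itemize}
\item If $S\ge S_0(F,d)$, then \eqref{sbdf} satisfies $E(\phi^N)\le E(\phi^0)$ for all $N$, $\tau$, $\eps$ and all initial data, for both flows and in every dimension $d$ (Theorem \ref{thm:stab}).
\item In $N$ steps the phases change by a volume of at most $CE(\phi^0)\,\eps N^{3/4}$, whatever the step (Theorem \ref{thm:speed}). Interfaces therefore freeze when $\tau\gg\eps^{4/3}$.
\item The $L^2$ scheme converges to mean curvature flow exactly when $\tau=o(\eps^{4/3})$, with a rate (Theorems \ref{thm:mcf} and \ref{thm:iff}). Theorem \ref{thm:ms} gives a weak counterpart for the $H^{-1}$ scheme.
\end{itemize}

The stability proof uses a multiplier for which the quadratic \emph{and cubic} errors of the discrete chain rule telescope. A Gagliardo--Nirenberg inequality in time then absorbs the quartic remainder into the numerical dissipation, with no maximum norm bound. Multipliers for multistep methods are due to Nevanlinna and Odeh \cite{NO}, and combinations of increments are used for gradient flows in \cite{QWWX}. For convergence we use the relative energy of Fischer, Laux and Simon \cite{FLS}. It needs only a sharp energy inequality and an approximate momentum balance, and both remain available for $\tau\gg\eps^2$.

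Section 2 sets up the scheme and proves its stability. Section 3 bounds the increments of the numerical solution. Section 4 contains the error analysis for the two flows, and Section 5 lists the limitations.

\section{The stabilized scheme and its energy stability}
Let $\Omega=(\mathbb R/2\pi\mathbb Z)^d$. We use the \emph{scaled} inner product and norms
\[
(u,v)=\frac1\eps\int_\Omega uv\,dx,\qquad \|u\|^2=(u,u),\qquad \|u\|_M^2=(Mu,u),\qquad \|u\|_4^4=(u^4,1).
\]
Norms carrying the name of a space are unscaled. Put $A=-\eps^2\Delta$ and $P=S+A$, with $S\ge1$. Then $E(u)=\frac12\|u\|_A^2+(F(u),1)$. We write $\delta z^n=z^n-z^{n-1}$, and $\sum$ means $\sum_{n=1}^N$. We assume that
\begin{equation}\label{F1}
F\in C^\infty(\mathbb R),\qquad F\ge0,\qquad F''(x)=\beta>0\ \text{ for }|x|\ge R.
\end{equation}
This covers the quartic well after the customary modification for large $|x|$. In this section, $C$ and the constants in $O(\cdot)$ depend only on $F$ and $d$.

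\subsection{The IMEX second order BDF scheme}
We compute $\phi^1$ by the stabilized first order scheme
\begin{equation}\label{euler}
\frac{\phi^1-\phi^0}\tau=G_H\Big(-\eps\Delta\phi^1+\frac1\eps f(\phi^0)+\frac S\eps(\phi^1-\phi^0)\Big),
\end{equation}
and use \eqref{sbdf} for $n\ge2$. Each step is uniquely solvable by Fourier series. Set $\phi^n=\phi^0$ for $n<0$, and
\[
v^n=\delta\phi^n,\qquad a^n=\delta v^n,\qquad y^n=2\phi^{n-1}-\phi^{n-2}=\phi^n-a^n .
\]
For the $L^2$ flow let $K=\eps^2/\tau$ and $\Pi=I$. For the $H^{-1}$ flow the $v^n$ have mean zero; we let $K=(\eps/\tau)(-\Delta)^{-1}$ and let $\Pi$ subtract the mean. The scheme becomes
\begin{equation}\label{scheme}
K(v^n+\theta_na^n)+A\phi^n+Sa^n+\Pi f(y^n)=0,\qquad n\ge1,
\end{equation}
with $\theta_1=0$ and $\theta_n=\frac12$ otherwise. In particular $(K+P)v^1=-A\phi^0-\Pi f(\phi^0)$. Let $\iota^1=1$ and $\iota^n=0$ for $n\ne1$. Taking differences gives
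\begin{equation}\label{diff}
K\delta(v^n+\theta_na^n)+Av^n+S\delta a^n+\Pi\delta f(y^n)=\iota^n(K+P)v^1,\qquad n\ge1.
\end{equation}

\subsection{A multiplier and a discrete chain rule}
Fix $N\ge1$. We will test \eqref{scheme} with
\[
m^n=v^n+\delta l^n\quad(n<N),\qquad m^N=v^N-l^{N-1},\qquad\text{where }\ l^n=\tfrac13v^{n-1}+\tfrac16v^{n-2}.
\]
Summation by parts gives, for any sequence $z$,
\begin{equation}\label{sbp}
\sum(z^n,m^n)=\sum\big[(z^n,v^n)-(\delta z^n,l^{n-1})\big].
\end{equation}
We also note that
\begin{equation}\label{ell}
l^n=\tfrac12v^n-\tfrac12a^n-\tfrac16a^{n-1},\qquad
l^{n-1}=\tfrac12v^n-\tfrac12a^n-\tfrac12a^{n-1}-\tfrac16a^{n-2}.
\end{equation}

\begin{lemma}\label{lem:mult}
For any positive semidefinite symmetric form $\langle\cdot,\cdot\rangle$ with seminorm $|\cdot|$,
\begin{align}
\sum\langle\phi^n,m^n\rangle&\ge\tfrac12|\phi^N|^2-\tfrac12|\phi^0|^2+\tfrac1{12}|v^N|^2+\tfrac1{12}\sum|a^n|^2,\label{m1}\\
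\sum\langle a^n,m^n\rangle&\ge\tfrac14|v^N|^2+\tfrac29\sum|a^n|^2,\label{m2}\\
\sum\langle v^n+\tfrac12a^n,m^n\rangle&\ge\sum|v^n|^2-\tfrac18|v^N|^2+\tfrac1{72}\sum|a^n|^2.\label{m3}
\end{align}
\end{lemma}
\begin{proof}
If $z^n=0$ for $n\le0$, Parseval's identity gives
\begin{equation}\label{pars}
\sum\Big\langle z^n,\sum_{j\ge0}c_jz^{n-j}\Big\rangle=\frac1{2\pi}\int_{-\pi}^\pi\Big(\sum_{j\ge0}c_j\cos j\omega\Big)\Big|\sum z^ne^{-in\omega}\Big|^2d\omega .
\end{equation}
By \eqref{sbp}, \eqref{ell} and $\sum\langle a^n,v^n\rangle=\frac12|v^N|^2+\frac12\sum|a^n|^2$, the three left sides equal
\begin{align*}
&\tfrac12|\phi^N|^2-\tfrac12|\phi^0|^2+\sum\langle v^n,\tfrac12v^n-\tfrac13v^{n-2}-\tfrac16v^{n-3}\rangle,\\
&\tfrac12|v^N|^2+\sum\langle a^n,\tfrac12a^n+\tfrac13a^{n-1}+\tfrac16a^{n-2}\rangle-\langle a^N,l^N\rangle,\\
&\sum|v^n|^2+\sum\langle a^n,\tfrac12a^n+\tfrac23a^{n-1}+\tfrac14a^{n-2}\rangle-\tfrac12\langle a^N,l^N\rangle .
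\end{align*}
With $c=\cos\omega$, the corresponding symbols in \eqref{pars} are
\[
(1-c)\big[\tfrac23(1+c)^2+\tfrac16\big],\qquad \tfrac13(c+\tfrac12)^2+\tfrac14,\qquad \tfrac12(c+\tfrac23)^2+\tfrac1{36}.
\]
The first is at least $\frac1{12}|1-e^{-i\omega}|^2$, which proves \eqref{m1}. By \eqref{ell} and Young's inequality,
$-\langle a^N,l^N\rangle\ge-\frac14|v^N|^2-\frac1{36}|a^{N-1}|^2$. This gives \eqref{m2} and \eqref{m3}.
\end{proof}

Let $s(x)=x^2/\sqrt{1+x^2}$. This function is Lipschitz and comparable to $\min(x^2,|x|)$. Pointwise in $\Omega$, put
\[
s^n=s(v^n),\qquad b^n=|a^n|+|a^{n-1}|+|a^{n-2}|,\qquad \eta^n=\one_{\{|\phi^n|\le R+2|v^n|\}}.
\]

\begin{lemma}\label{lem:chain}
Let $\Xi^n=f(y^n)v^n-l^{n-1}\delta f(y^n)-\delta F(\phi^n)$ and $\Phi^n=\frac1{12}f'(\phi^n)(v^{n-2})^2$. Then
\[
|\Xi^n-\delta\Phi^n|\le C\big((b^n)^2+\eta^n(s^n)^2\big).
\]
\end{lemma}
\begin{proof}
Write $v=v^n$ and $b=b^n$. Since $f'$ is bounded, $|\Xi^n|+|\delta\Phi^n|\le C(|v|+b)^2$. This settles the case $|v|\le b$, and the case $\eta^n=1$, $|v|\ge1$.

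Assume now that $b<|v|$. Then $\phi^{n-1}$, $y^n$ and $y^{n-1}$ lie within $2|v|$ of $\phi^n$. From $\delta y^n=v-a^n+a^{n-1}$ and \eqref{ell},
\begin{equation}\label{Q}
Q:=\tfrac12v^2-a^nv-l^{n-1}\delta y^n=\tfrac16va^{n-2}+O(b^2)=\tfrac1{12}\delta\big[(v^{n-2})^2\big]+O(b^2).
\end{equation}
If $\eta^n=0$, all four points lie in one half-line on which $f'=\beta$. Then $\Xi^n=\beta Q$, and \eqref{Q} proves the claim.

It remains to treat $\eta^n=1$ and $b<|v|<1$. We expand at $\phi^n$, where $f,f',f''$ are evaluated below, and use $l^{n-1}=v/2+O(b)$. Up to errors $O(v^2b+v^4)$,
\begin{align*}
f(y^n)v&=fv-f'a^nv,& \delta F(\phi^n)&=fv-\tfrac12f'v^2+\tfrac16f''v^3,\\
l^{n-1}\delta f(y^n)&=f'\,l^{n-1}\delta y^n-\tfrac14f''v^3,&
\delta\Phi^n&=\tfrac1{12}f'\,\delta\big[(v^{n-2})^2\big]+\tfrac1{12}f''v^3 .
\end{align*}
Thus $\Xi^n=f'Q+\frac1{12}f''v^3+O(v^2b+v^4)$. The cubic terms cancel, and \eqref{Q} gives $\Xi^n-\delta\Phi^n=O(b^2+v^4)$.
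\end{proof}

The next lemma controls the quartic remainder. Put
\[
Y=\sum\|a^n\|^2,\qquad Z=\sum\|s^n\|^2,\qquad Z_0=\sum\|\eta^ns^n\|^2 .
\]
For the $H^{-1}$ flow we need the Marcinkiewicz multiplier theorem, in the form transferred from $\mathbb R^{1+d}$ to $\mathbb Z\times\Omega$ \cite{EG,Gr,Jo}. Suppose that $m(\omega,k)$ is smooth for $0<|\omega|\le\pi$, $k\in\mathbb R^d\setminus\{0\}$, and
\begin{equation}\label{marc}
|\omega|^j|k|^{|\alpha|}|\partial_\omega^j\partial_k^\alpha m|\le C_m\qquad\text{for }j+|\alpha|\le d+1.
\end{equation}
Then the Fourier multiplier $m$, set to zero at $k=0$, has norm at most $C_dC_m$ on $\ell^4(\mathbb Z;L^4(\Omega))$.

\begin{lemma}\label{lem:four}
The solution of \eqref{scheme} satisfies
\begin{align}
Z_0&\le C\big(\|v^N\|^2+Y+\sqrt{YZ}\big),\label{Z0}\\
Z&\le C\big(Z_0+S^{3/2}Y+\|v^1\|_K^2\big).\label{Z}
\end{align}
\end{lemma}
\begin{proof}
Let $\Theta(u,v)=v\,s(v)\arctan\big(u/\sqrt{1+v^2}\big)$. Then $|\Theta|\le Cv^2$ and $|\partial_v\Theta|\le Cs(v)$. By the mean value theorem,
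\[
\Theta(\phi^n,v^n)-\Theta(\phi^{n-1},v^n)=\frac{(s^n)^2}{1+x^2}
\]
for some $x$, and $|x|\le R+3$ where $\eta^n=1$. Moreover,
\[
|\Theta(\phi^{n-1},v^n)-\Theta(\phi^{n-1},v^{n-1})|\le C|a^n|(s^n+|a^n|).
\]
Summing and integrating gives \eqref{Z0}.

To prove \eqref{Z}, write $f(x)=\beta x+f_0(x)$. The function $f_0$ is Lipschitz, and constant on each half-line $\pm x\ge R$. Hence $|\delta f_0(y^n)|\le C(b^n+\eta^n|v^n|)$. Let $f_1^n$ be the restriction of $\delta f_0(y^n)$ to the set $\{b^n<|v^n|\le1\}$, and let $f_2^n$ be the rest. Then
\[
\sum\|f_1^n\|_4^4\le CZ_0,\qquad \sum\|f_2^n\|^2\le C(Z_0+Y).
\]
Consider $L=K\delta+A+\beta$ on sequences that vanish for $n\le0$. Equation \eqref{diff} reads
\begin{equation}\label{Lv}
Lv=-\Pi f_1-\Pi f_2-K\delta(\theta a)-(S-\beta)(\delta a-\iota v^1)+\iota(K+A+\beta)v^1 .
\end{equation}
The operator $L^{-1}$ is a causal convolution, so its bounds also hold for sums over $n\le N$. We need three of them.

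(i) Since $\operatorname{Re}(1-e^{-i\omega})\ge0$, the operators $\beta L^{-1}$ and $L^{-1}K\delta$ are contractions on $\ell^2(L^2)$.

(ii) The image under $L^{-1}$ of the last term in \eqref{Lv} is the sequence $[K(K+A+\beta)^{-1}]^{n-1}v^1$. Summing a geometric series in each Fourier mode bounds its squared norm by $\|v^1\|^2+\beta^{-1}\|v^1\|_K^2$.

(iii) The norm of $L^{-1}\Pi$ on $\ell^4(L^4)$ is at most $C$. For the $L^2$ flow it is at most $1/\beta$, because $(K+A+\beta)^{-1}$ has norm at most $(K+\beta)^{-1}$ on $L^4$. For the $H^{-1}$ flow the symbol is
\[
m(\omega,k)=\frac{|k|^2}{(\eps/\tau)(1-e^{-i\omega})+\eps^2|k|^4+\beta|k|^2}.
\]
The modulus of the denominator is comparable to $(\eps/\tau)|\omega|+\eps^2|k|^4+\beta|k|^2$. Its derivatives, weighted as in \eqref{marc}, are at most $C_d$ times this quantity. So \eqref{marc} holds with $C_m=C_d/\beta$.

Now let $\Lambda=\lceil\sqrt S\rceil$ and $(Jz)^n=\Lambda^{-1}\sum_{j=0}^{\Lambda-1}z^{n-j}$. This average commutes with $L^{-1}$ and is a contraction on $\ell^2(L^2)$ and $\ell^4(L^4)$. Since $v^1=a^1$,
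\[
\sum\|v^n-(Jv)^n\|^2\le\Lambda^2Y,\qquad \sum\|(J\delta a)^n\|^2\le\frac{4Y}{\Lambda^2},\qquad \sum\|(J\iota v^1)^n\|^2\le\frac Y\Lambda .
\]
Applying $JL^{-1}$ to \eqref{Lv}, we obtain $v=z_1+z_2$ with $z_1=-JL^{-1}\Pi f_1$ and
\[
\sum\|z_1^n\|_4^4\le CZ_0,\qquad \sum\|z_2^n\|^2\le C\big(Z_0+S^{3/2}Y+\|v^1\|_K^2\big).
\]
Finally $s(z_1+z_2)^2\le C(z_1^4+z_2^2)$, which proves \eqref{Z}.
\end{proof}

\subsection{Unconditional energy stability}
The sum $\sum\|v^n\|_K^2$ is the discrete version of the physical dissipation. We collect the numerical dissipation and the end terms in
\[
\cD_N=\sum\|a^n\|_{K+P}^2+\|v^N\|_{K+P}^2+\|v^1\|_K^2 .
\]

\begin{theorem}\label{thm:stab}
Assume \eqref{F1}. There is $S_0=S_0(F,d)$ with the following property. For $S\ge S_0$, all $\tau,\eps>0$, all $\phi^0\in H^1(\Omega)$ and all $N\ge1$, the scheme \eqref{euler}, \eqref{sbdf} for either flow satisfies
\begin{equation}\label{energy}
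E(\phi^N)+\sum_{n=2}^{N-1}\|v^n\|_K^2+\frac1{80}\cD_N\le E(\phi^0).
\end{equation}
Moreover, $Z\le C\sqrt S\,\cD_N$.
\end{theorem}
\begin{proof}
Insert \eqref{Z0} into \eqref{Z} and use Young's inequality. This gives
\[
Z\le C\big(\|v^N\|^2+S^{3/2}Y+\|v^1\|_K^2\big),
\]
which proves the last assertion. Since $\sqrt{YZ}\le S^{3/4}Y+S^{-3/4}Z$, it also follows from \eqref{Z0} that
\begin{equation}\label{small}
\|v^N\|^2+Y+Z_0\le CS^{-1/4}\cD_N .
\end{equation}

Test \eqref{scheme} with $m^n$ and sum. Apply \eqref{m1}, \eqref{m2} and \eqref{m3} to the forms of $A$, $S$ and $K$, respectively. Because $m^1=v^1$, the exceptional value $\theta_1=0$ costs $\frac12\|v^1\|_K^2$. The linear terms are therefore at least
\[
\tfrac12\|\phi^N\|_A^2-\tfrac12\|\phi^0\|_A^2+\sum_{n=2}^{N-1}\|v^n\|_K^2+\tfrac1{72}\cD_N ,
\]
also when $N=1$. For the nonlinear term, $\Phi^0=0$ and $|\Phi^N|\le C(|v^N|+b^N)^2$. Hence \eqref{sbp} and Lemma \ref{lem:chain} give
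\[
\sum(\Pi f(y^n),m^n)\ge(F(\phi^N)-F(\phi^0),1)-C\big(\|v^N\|^2+Y+Z_0\big).
\]
By \eqref{small}, it suffices to choose $S_0$ with $CS_0^{-1/4}\le\frac1{72}-\frac1{80}$.
\end{proof}

\begin{remark}
Inequality \eqref{energy} compares each energy with the initial one; it does not assert a decrease at every step. The step size may be changed at any time, by any ratio, if one restarts with \eqref{euler}. The bound $E(\phi^n)\le E(\phi^0)$ then persists, and the energies at the restart times are nonincreasing.
\end{remark}

\section{Bounds for the increments of the numerical solution}
From now on $\eps\le1$, $S\ge S_0$ is fixed, and constants may depend on $S$. We write $E_0=E(\phi^0)$. In addition to \eqref{F1} we assume that
\begin{equation}\label{F2}
F\text{ vanishes exactly at }\pm1,\qquad F''(\pm1)>0 .
\end{equation}
Let $g$ be the smooth function with $g^2=2F$ and $g>0$ on $(-1,1)$. It changes sign at $\pm1$, and $g',g''$ are bounded. Put $\psi(x)=\int_{-1}^xg$ and $\sigma=\psi(1)$. Since $F$ is comparable to $(|x|-1)^2$,
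\begin{equation}\label{psi}
|\psi(x)-\sigma\one_{\{x>0\}}|+f(x)^2\le CF(x).
\end{equation}
By Theorem \ref{thm:stab}, $\|\phi^n\|_A^2+\|g(\phi^n)\|^2\le2E_0$ and $Z\le C\cD_N\le CE_0$.

\subsection{A speed limit}
\begin{theorem}\label{thm:speed}
For both flows, all $\tau>0$ and all $N\ge1$,
\begin{align}
\sum\|v^n\|^2&\le C(NE_0\cD_N)^{1/2},\label{vsum}\\
\|\psi(\phi^N)-\psi(\phi^0)\|_{L^1}&\le C\eps(NE_0)^{3/4}\cD_N^{1/4}.\label{move}
\end{align}
In particular, $\big|\{\phi^N>0\}\triangle\{\phi^0>0\}\big|\le CE_0\,\eps N^{3/4}$.
\end{theorem}
\begin{proof}
Choose $\gamma>0$ such that $f'\ge\gamma$ within distance $2\gamma$ of $\pm1$. Pointwise,
\[
\gamma(v^n)^2\le v^n\delta f(\phi^n)+C(s^n)^2+Cs^n|g(\phi^n)| .
\]
Indeed, the second term covers the case $|v^n|>\gamma$. If $|v^n|\le\gamma$, the third covers the case $\big||\phi^n|-1\big|>\gamma$, and otherwise the first suffices. Next,
\[
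\sum(\delta f(\phi^n),v^n)=(f(\phi^N),v^N)-\sum(f(\phi^{n-1}),a^n)\le C(NE_0\cD_N)^{1/2}.
\]
The other two terms contribute at most $CZ+C(NE_0Z)^{1/2}$. This proves \eqref{vsum}.

Since $|\delta\psi(\phi^n)|\le|g(\phi^n)v^n|+C(v^n)^2$, the left side of \eqref{move} is at most
\[
C\eps\Big(NE_0\sum\|v^n\|^2\Big)^{1/2}+C\eps\sum\|v^n\|^2 .
\]
Now \eqref{move} follows from \eqref{vsum}, and the last claim follows from \eqref{psi}.
\end{proof}

\subsection{$H^2$ bound and momentum balance}
Assume that $\phi^0\in H^2(\Omega)$, and put $U=\sum\|Pv^n\|^2$.

\begin{lemma}\label{lem:H2}
For both flows, $U\le C\big(\|A\phi^0\|^2+E_0+\sum\|v^n\|^2\big)$.
\end{lemma}
\begin{proof}
Rewrite \eqref{diff} as
\[
K(\delta+\tfrac12\delta^2)v^n+Av^n=-S\delta a^n-\Pi\delta f(y^n)+\iota^n(K+P)v^1+\tfrac12(\delta\iota^n)Kv^1 .
\]
We have $\|Kv^1\|\le\|(K+P)v^1\|\le\|A\phi^0\|+CE_0^{1/2}$. So the squared norms of the right side have a sum obeying the stated bound. Test with $Av^n$ and sum. The $K$ term is nonnegative by \eqref{pars}, since its symbol is $(1-\cos\omega)^2$. The Cauchy--Schwarz inequality then bounds $\sum\|Av^n\|^2$.
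\end{proof}

For a vector field $B$ define
\[
\cT(u;B)=\int_\Omega\big[e(u)\dv B-\eps\nabla u\cdot(\nabla u\cdot\nabla)B\big]dx .
\]
Consider fields $B^n$ with
\begin{equation}\label{Bn}
\max_{n\le N}\|B^n\|_{C^1}\le C,\qquad \sum\|\delta B^n\|_{L^\infty}^2\le C\tau ,
\end{equation}
and put $X_n=\eps B^n\cdot\nabla$ and $h=\tau/\eps$. Integration by parts gives
\begin{equation}\label{stress}
h\big(Ay^n+f(y^n),X_ny^n\big)=-\tau\cT(y^n;B^n).
\end{equation}
Since $A\phi^n+Sa^n=Ay^n+Pa^n$, testing the scheme with $X_ny^n$ leaves only linear error terms. The next lemma estimates them.

\begin{lemma}\label{lem:inertia}
Assume \eqref{Bn}, $E_0\le C$ and $N\tau\le C$. For $M=I$ and for $M=P$,
\[
\Big|\sum(Ma^n,X_ny^n)-(Mv^N,X_N\phi^{N-1})\Big|\le C\Big[\Big(U\sum\|a^n\|_M^2\Big)^{1/2}+\eps U+(\tau U)^{1/2}\Big].
\]
Moreover, $\tau\sum|\cT(y^n;B^n)-\cT(\phi^n;B^n)|\le C(\tau\cD_N)^{1/2}$.
\end{lemma}
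\begin{proof}
Use $y^n=\phi^{n-1}+v^{n-1}$ and sum by parts. The expression inside the modulus equals
\[
\sum(Ma^n,X_nv^{n-1})-\sum_{n=1}^{N-1}(Mv^n,X_nv^n)-\sum_{n=1}^{N-1}\big(Mv^n,(X_{n+1}-X_n)\phi^n\big).
\]
For the first sum use $\|X_nv\|_M\le C\|Pv\|$. For the second, integration by parts gives $|(Mv,X_nv)|\le C\eps\|v\|_M^2$. For the third, use $\|(X_{n+1}-X_n)\phi^n\|\le C\|\delta B^{n+1}\|_{L^\infty}$ and \eqref{Bn}. The last claim follows from $|\cT(y^n;B^n)-\cT(\phi^n;B^n)|\le C\|a^n\|_P$.
\end{proof}

\section{Error analysis}
Throughout this section $d\ge2$ and $t_n=n\tau$.

\subsection{$L^2$ gradient flow}
Let $\Gamma(t)=\partial\Omega^+(t)$, $0\le t\le T$, be a smooth mean curvature flow of closed hypersurfaces in $\Omega$. Denote its mean curvature by $\kappa$, its area by $|\Gamma(t)|$, and the indicator of $\Omega^+(t)$ by $\chi(t)$. Choose a smooth $\vartheta(x,t)$ that is positive in $\Omega^+(t)$, negative outside its closure, and equal to the signed distance near $\Gamma(t)$. On $\Gamma$ we have $\partial_t\vartheta=\Delta\vartheta=-\kappa$.

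We adapt the construction of \cite{FLS}. Let $0\le\zeta\le1$ be a smooth function with small support, with $\zeta(x)=1-x^2$ near $0$ and $\zeta(x)<1$ for $x\neq0$. Set
\[
\xi=\zeta(\vartheta)\nabla\vartheta,\qquad B=-\partial_t\vartheta\,\nabla\vartheta,\qquad D_t=\partial_t+B\cdot\nabla .
\]
Then $\vartheta^2\le C(1-|\xi|^2)$ and $|B\cdot\xi+\dv\xi|\le C|\vartheta|$. In a neighborhood of $\Gamma$ we have $D_t\vartheta=0$, and therefore
\begin{equation}\label{transp}
\xi\cdot D_t\xi=0,\qquad D_t\xi+\textstyle\sum_i\xi_i\nabla B_i=0 .
\end{equation}
With $q=\eps\nabla u-g(u)\xi$, the relative energy is
\[
\cE(u,t)=E(u)-\int_\Omega\xi\cdot\nabla\psi(u)\,dx=\tfrac12\|q\|^2+\tfrac12\big((1-|\xi|^2)g(u),g(u)\big).
\]
It controls $\|q\|^2+\|\vartheta g(u)\|^2$, and $\cE\le2E$. The following lemma is a static form of the computation in \cite{FLS}.

\begin{lemma}\label{lem:static}
For $u\in H^1(\Omega)$ put $p=\eps B\cdot\nabla u$ and $r=-g(u)\dv\xi$. Then $\|p-r\|^2\le C\cE(u,t)$ and
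\[
\tfrac14\|p+r\|^2-\int_\Omega\partial_t\xi\cdot\nabla\psi(u)\,dx+\cT(u;B)\le C\cE(u,t).
\]
\end{lemma}
\begin{proof}
The first claim follows from $p-r=B\cdot q+(B\cdot\xi+\dv\xi)g$. So we may replace $\frac14\|p+r\|^2$ by $(p,r)=-\int\dv\xi\;B\cdot\nabla\psi$. The field $B\dv\xi+(\xi\cdot\nabla)B-\xi\dv B-(B\cdot\nabla)\xi$ is divergence free. Hence
\[
(p,r)=\int\big[(\xi\cdot\nabla)B-\xi\dv B-(B\cdot\nabla)\xi\big]\cdot\nabla\psi .
\]
Substitute $\eps\nabla u=q+g\xi$ and $\eps\nabla\psi=g(q+g\xi)$. The quantity to be estimated becomes
\[
\int(e-\xi\cdot\nabla\psi)\dv B-\frac1\eps\int\Big[q\cdot(q\cdot\nabla)B+g\,q\cdot\big(D_t\xi+\textstyle\sum_i\xi_i\nabla B_i\big)+g^2\,\xi\cdot D_t\xi\Big].
\]
Here $e-\xi\cdot\nabla\psi\ge0$ is the density of $\cE$. By \eqref{transp}, the bracket is at most $C(|q|^2+\vartheta^2g^2)$ in modulus.
\end{proof}

We call the initial data well prepared if, with $C_0$ independent of $\eps$,
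\begin{equation}\label{prep}
\{\phi^0>0\}=\Omega^+(0),\qquad \cE(\phi^0,0)\le C_0\eps^2,\qquad E_0+\|A\phi^0\|\le C_0 .
\end{equation}
The usual choice $\phi^0=\bar\phi(\vartheta(\cdot,0)/\eps)$, with $\bar\phi'=g(\bar\phi)$ and $\bar\phi(0)=0$, has these properties because the derivatives of $\bar\phi$ decay exponentially.

\begin{theorem}\label{thm:mcf}
Assume \eqref{F1}, \eqref{F2}, \eqref{prep} and $S\ge S_0$. For the $L^2$ flow and all $t_N\le T$,
\[
\cE(\phi^N,t_N)^{1/2}+\big|\{\phi^N>0\}\triangle\Omega^+(t_N)\big|\le C\Big(\eps+\frac{\tau^{3/2}}{\eps^2}\Big).
\]
The constant depends only on $F$, $S$, $C_0$ and the flow $(\Gamma(t))_{t\le T}$.
\end{theorem}
\begin{proof}
Put $\rho=\eps^2+\tau^3\eps^{-4}$. The left side is bounded, so we may assume $\rho\le1$. Distinguishing $\tau\le\eps^2$ from $\tau>\eps^2$ shows that $\tau\le\rho$ and $h^2\le\rho$. Here $K$ is a number, with $Kh=\eps$ and $Kh^2=\tau$. By \eqref{energy}, $\sum\|v^n\|^2\le C/K$. Lemma \ref{lem:H2} thus gives $U\le C(1+\tau\eps^{-2})$, and so
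\begin{equation}\label{book}
(\tau+h^2+\eps^2)U\le C\rho,\qquad \eps^2\big(Y+\|v^1\|^2+\|v^N\|^2\big)\le\tau\cD_N,\qquad \eps\tau\sum\|v^n\|\le C\rho .
\end{equation}
Call a term \emph{negligible} if its modulus is at most $C(\rho+\sqrt{\rho\cD_N})$, and write $\approx$ for equality up to such terms. Let $B^n,\xi^n,p^n,r^n,\cE^n$ be the quantities above at $(\phi^n,t_n)$. Put $w^n=\frac12(p^n+r^n)$, and let a bar denote the average of the levels $n$ and $n-1$. Note that $\|w^n\|\le C$.

\emph{Step 1: momentum.} Test \eqref{scheme} with $hX_ny^n$ and use \eqref{stress}:
\[
\tau\sum\cT(y^n;B^n)=\eps\sum(v^n,X_ny^n)+\eps\sum\theta_n(a^n,X_ny^n)+h\sum(Pa^n,X_ny^n).
\]
By Lemma \ref{lem:inertia} and \eqref{book}, the second term on the right is negligible. So is the third, except possibly for $h(Pv^N,X_N\phi^{N-1})$. Equations \eqref{scheme} and \eqref{energy} give $\|A\phi^n\|\le C(1+\sqrt K)$. Hence that term is at most
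\[
h\|v^N\|_P\|X_N\phi^{N-1}\|_P\le C(h+\sqrt\tau)\sqrt{\cD_N},
\]
which is negligible too. In the first term on the right we use
\[
X_ny^n-\bar p^n=X_n(\tfrac12v^n-a^n)+\tfrac12(X_n-X_{n-1})\phi^{n-1}.
\]
After integration by parts, this difference contributes at most $C(\eps^2U+\eps\sqrt{YU}+\eps\tau\sum\|v^n\|)$. With the last claim of Lemma \ref{lem:inertia}, we conclude that
\begin{equation}\label{mom}
\tau\sum\cT(\phi^n;B^n)\approx\eps\sum(v^n,\bar p^n).
\end{equation}

\emph{Step 2: the term containing $\xi$.} We have
\[
\delta\big(\cE^n-E(\phi^n)\big)=\int\dv\xi^{n-1}\,\delta\psi(\phi^n)-\int\delta\xi^n\cdot\nabla\psi(\phi^n).
\]
Since $g'$ and $g''$ are bounded, the trapezoidal rule gives
\[
\delta\psi(\phi^n)=\tfrac12\big(g(\phi^n)+g(\phi^{n-1})\big)v^n+O(|v^n|s^n).
\]
The remainders contribute at most $C\eps\sqrt{UZ}$, which is negligible. We also have $\dv\delta\xi^n=O(\tau)$, $\delta\xi^n=\tau\partial_t\xi^n+O(\tau^2)$ and $\int|\nabla\psi(\phi^n)|\le E_0$. Therefore
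\begin{equation}\label{cal}
\cE^N-\cE^0\approx E(\phi^N)-E_0-\eps\sum(v^n,\bar r^n)-\tau\sum\int\partial_t\xi^n\cdot\nabla\psi(\phi^n).
\end{equation}

\emph{Step 3: the relative energy.} Combining \eqref{energy}, \eqref{mom} and \eqref{cal} gives, up to negligible terms,
\[
\cE^N+\frac{\cD_N}{80}+\sum_{n=2}^{N-1}\big[K\|v^n\|^2+2\eps(v^n,\bar w^n)\big]
\le\tau\sum\Big[\cT(\phi^n;B^n)-\int\partial_t\xi^n\cdot\nabla\psi(\phi^n)\Big].
\]
Here we dropped $\cE^0$ and the terms $\eps(v^n,\bar w^n)$ with $n=1,N$, which are negligible by \eqref{prep} and \eqref{book}. The bracket on the left equals $K\|v^n+h\bar w^n\|^2-\tau\|\bar w^n\|^2$. By convexity, $\sum_{n=2}^{N-1}\|\bar w^n\|^2\le\sum\|w^n\|^2$. Lemma \ref{lem:static} and Young's inequality now give
\[
\cE^N+\frac{\cD_N}{160}+K\sum_{n=2}^{N-1}\|v^n+h\bar w^n\|^2\le C\rho+C\tau\sum\cE^n .
\]
Since $\tau\cE^N\le C\rho$, the discrete Gronwall lemma applies. For $n=1,N$ we have $K\|v^n+h\bar w^n\|^2\le C(\cD_N+\tau)$. Thus
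\begin{equation}\label{rel}
\cE^N+\cD_N+K\sum\|v^n+h\bar w^n\|^2\le C\rho .
\end{equation}

\emph{Step 4: the phases.} Let $\hat\phi$ be the piecewise linear interpolant in time. On $(t_{n-1},t_n)$ we have $\eps\partial_t\hat\phi=v^n/h$. By Lemma \ref{lem:static}, also
\[
\|\eps B\cdot\nabla\hat\phi-\bar w^n\|^2+\|\vartheta g(\hat\phi)\|^2\le C\big(\cE^n+\cE^{n-1}+\|v^n\|_P^2+\tau^2\big).
\]
As $\tau h^{-2}=K$, it follows from \eqref{book} and \eqref{rel} that
\begin{equation}\label{comov}
\int_0^{t_N}\big(\|\eps D_t\hat\phi\|^2+\|\vartheta g(\hat\phi)\|^2\big)dt\le C\rho .
\end{equation}
Define
\[
V(t)=\int(\sigma\chi-\psi(\hat\phi))\vartheta,\qquad W(t)=\sigma\int|\chi-\one_{\{\hat\phi>0\}}|\,|\vartheta| .
\]
By \eqref{psi}, both $V$ and $\int|\sigma\chi-\psi(\hat\phi)||\vartheta|$ differ from $W$ by at most $C\eps\|\vartheta g(\hat\phi)\|$. Since $\vartheta=0$ on $\Gamma$ and $|D_t\vartheta|\le C|\vartheta|$,
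\begin{align*}
V'&=\int(\sigma\chi-\psi(\hat\phi))(D_t\vartheta+\vartheta\dv B)-\big(\vartheta g(\hat\phi),\eps D_t\hat\phi\big)\\
&\le CV+C\big(\eps^2+\|\vartheta g(\hat\phi)\|^2+\|\eps D_t\hat\phi\|^2\big).
\end{align*}
By \eqref{prep}, $V(0)\le C\eps^2$. Gronwall's lemma, \eqref{comov} and \eqref{rel} give $W(t_N)\le C\rho$. Finally, $|\{|\vartheta|<x\}|\le Cx$ for all $x>0$, so every measurable set $O$ satisfies $|O|^2\le C\int_O|\vartheta|$. This completes the proof.
\end{proof}

The step condition furnished by Theorem \ref{thm:mcf} is also necessary.

\begin{theorem}\label{thm:iff}
In the setting of Theorem \ref{thm:mcf}, suppose that $\kappa\not\equiv0$ on $\Gamma(0)$. Along any sequence $\eps\to0$, $\tau\to0$,
\[
\max_{t_n\le T}\big|\{\phi^n>0\}\triangle\Omega^+(t_n)\big|\to0\qquad\text{if and only if}\qquad \tau\eps^{-4/3}\to0 .
\]
\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{thm:mcf}. Suppose that the phases converge, but $\tau\ge c_0\eps^{4/3}$ along a subsequence, with $c_0>0$. By \eqref{psi}, $\psi(\phi^n)-\sigma\chi(t_n)\to0$ in $L^1$, uniformly in $n$. Hence, for any smooth function $z(x,t)$,
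\begin{equation}\label{surf}
\int z\,\xi^n\cdot\nabla\psi(\phi^n)=\sigma\int_{\Gamma(t_n)}z+o(1).
\end{equation}
In particular $E(\phi^n)=\sigma|\Gamma(t_n)|+\cE^n+o(1)$, and $E_0\to\sigma|\Gamma(0)|$. Fix a small $t>0$ and let $N=\lfloor t/\tau\rfloor$. Since $E(\phi^n)\le E_0$, we have $\cE^n\le Ct+o(1)$ for $n\le N$.

We bound the physical dissipation from below by duality, in the spirit of \cite{SS}:
\[
K\|v^n\|^2\ge-2\eps(v^n,r^n)-\tau\|r^n\|^2 .
\]
By \eqref{vsum}, $\eps\sum\|v^n\|^2\le C\eps\tau^{-1/2}\to0$. Consequently,
\[
-\eps\sum_{n=2}^{N-1}(v^n,r^n)=\sum_{n=2}^{N-1}\int\dv\xi^n\,\delta\psi(\phi^n)+o(1)\longrightarrow\sigma\int_0^t\!\!\int_\Gamma\kappa^2 .
\]
The limit follows by summation by parts, since $\dv\xi=\partial_t\vartheta=-\kappa$ on $\Gamma$. Next, the identity $g^2=\eps\,\xi\cdot\nabla\psi-g\,\xi\cdot q+(1-|\xi|^2)g^2$ and \eqref{surf} give
\[
\|r^n\|^2\le\sigma\int_{\Gamma(t_n)}\kappa^2+C\sqrt t+o(1).
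\]
Since $\frac d{dt}|\Gamma|=-\int_\Gamma\kappa^2$, we obtain
\[
\liminf\sum_{n=2}^{N-1}\|v^n\|_K^2\ge\sigma|\Gamma(0)|-\sigma|\Gamma(t)|-Ct^{3/2}.
\]
Also $\liminf E(\phi^N)\ge\sigma|\Gamma(t)|$. So \eqref{energy} forces $\limsup\cD_N\le Ct^{3/2}$. Inserting this into \eqref{move} yields
\[
|\Omega^+(t)\triangle\Omega^+(0)|\le Cc_0^{-3/4}\,t^{3/4+3/8}=o(t)\qquad\text{as }t\to0.
\]
On the other hand, $\int\dv\xi(\cdot,0)\,(\chi(t)-\chi(0))=t\int_{\Gamma(0)}\kappa^2+o(t)$. This contradicts $\kappa\not\equiv0$.
\end{proof}

\subsection{$H^{-1}$ gradient flow}
For $u\in BV(\Omega;\{\pm1\})$, let $\Per(u)$ be the perimeter of $\{u=1\}$ and $\nu$ the normal on its reduced boundary. Put
\[
\cT_0(u;B)=\sigma\int_{\partial^*\{u=1\}}\big(\dv B-\nu\cdot(\nu\cdot\nabla)B\big)\,d\mathcal H^{d-1}.
\]
We use two classical facts.
\begin{itemize}
\item[(a)] A family $u_\eps$ of bounded energy has, as $\eps\to0$, a subsequence converging in $L^2$ to some $u\in BV(\Omega;\{\pm1\})$. Along it, $\sigma\Per(u)\le\liminf E(u_\eps)$ \cite{Mo}.
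\item[(b)] If moreover $E(u_\eps)\to\sigma\Per(u)$, then $\cT(u_\eps;B)\to\cT_0(u;B)$ for every $B\in C^1$ \cite{LM}.
\end{itemize}
In our setting, (a) follows from $|\nabla\psi(u_\eps)|\le e(u_\eps)$ and \eqref{psi}. In (b), both $e(u_\eps)$ and $\eps|\nabla u_\eps|^2$ differ from $|\nabla\psi(u_\eps)|$ by $o(1)$ in $L^1$, and Reshetnyak's continuity theorem applies.

Let $\phi_\eps(t)=\phi^n$ for $t\in(t_{n-1},t_n]$.

\begin{theorem}\label{thm:ms}
Assume \eqref{F1}, \eqref{F2} and $S\ge S_0$, and consider the $H^{-1}$ flow on any interval $[0,T]$. As $\eps\to0$, let $\phi^0$ converge in $L^2$ to a nonconstant $u_0\in BV(\Omega;\{\pm1\})$, with $E_0\to\sigma\Per(u_0)$ and $\|A\phi^0\|\le C$.
\begin{itemize}
\item[(i)] If $\tau\eps^{-4/3}\to\infty$, then $\phi_\eps(t)\to u_0$ in $L^2$ for every $t$.
\item[(ii)] If $\tau\eps^{-4/3}\to0$, then along a subsequence $\phi_\eps(t)\to u(t)\in BV(\Omega;\{\pm1\})$ in $L^2$ for every $t$. For some $\mu\in L^2(0,T;H^1)$,
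\begin{equation}\label{ms}
\partial_tu=\Delta\mu,\qquad u(0)=u_0,\qquad \sigma\Per(u(t))+\int_0^t\!\!\int_\Omega|\nabla\mu|^2\le\sigma\Per(u_0).
\end{equation}
The limit is not constant in time, unless $u_0$ is a critical point of the perimeter at fixed volume.
\item[(iii)] If in (ii) also $\int_0^TE(\phi_\eps)\,dt\to\sigma\int_0^T\Per(u)\,dt$, then $\mu$ can be chosen so that
\begin{equation}\label{gt}
\int_0^T\!\!\int_\Omega u\dv(\mu B)\,dx\,dt=\int_0^T\cT_0(u;B)\,dt\qquad\text{for all smooth }B(x,t).
\end{equation}
\end{itemize}
\end{theorem}
Equations \eqref{ms} and \eqref{gt} are the weak form of Mullins--Sekerka flow. The hypothesis in (iii) is of the type introduced by Luckhaus and Sturzenhecker \cite{LS}.

\begin{proof}
Part (i) follows from Theorem \ref{thm:speed}, since $\eps\lceil t/\tau\rceil^{3/4}\to0$.

Now let $\tau\eps^{-4/3}\to0$. With the homogeneous $H^{-1}$ norm, $\|v^n\|_K^2=\int_{t_{n-1}}^{t_n}\|\partial_t\hat\phi\|_{H^{-1}}^2dt$. By \eqref{energy} and the Arzel\`a--Ascoli theorem, a subsequence of the interpolants $\hat\phi$ converges in $C([0,T];H^{-1})$ to some $u$. By (a), $\phi_\eps(t)\to u(t)$ in $L^2$ for each $t$. The step function built from $y^n$ has the same limit, since $\|a^n\|_{L^2}^2\le C\eps$. Put $\mu_0=\Delta^{-1}\partial_tu$. Lower semicontinuity in \eqref{energy} gives \eqref{ms} with $\mu=\mu_0$.

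We next prove (iii). The discrete chemical potential is $\mu^n=\eps^{-1}(Ay^n+f(y^n)+Pa^n)$. Its mean-free part is $\Delta^{-1}(v^n+\theta_na^n)/\tau$. This is bounded in $L^2(0,T;H^1)$ and converges weakly to $\mu_0$, because a time shift by $\tau$ does not change weak limits. Take $N=\lfloor T/\tau\rfloor$. By \eqref{stress},
\[
\tau\sum\int y^n\dv(\mu^nB^n)=\tau\sum\cT(y^n;B^n)-h\sum(Pa^n,X_ny^n).
\]
Lemma \ref{lem:H2} and \eqref{vsum} give $U\le C\tau^{-1/2}$. Thus $\tau U\to0$ and $h\sqrt U\le C\tau^{3/4}/\eps\to0$. Moreover $|(Pv^N,X_N\phi^{N-1})|\le C\sqrt U$. So Lemma \ref{lem:inertia} shows that, for fields satisfying \eqref{Bn},
\begin{equation}\label{dgt}
\tau\sum\int y^n\dv(\mu^nB^n)=\tau\sum\cT(\phi^n;B^n)+o(1).
\end{equation}

It remains to eliminate the mean of $\mu^n$. Fix $t_*\in[0,T]$. Mass is conserved, so $u(t_*)$ is nonconstant. Hence there are a smooth field $B_*(x)$ and a relatively open interval $I_*\ni t_*$ such that $\int y^n\dv B_*\ge1$ for $t_n\in I_*$ and small $\eps$. For smooth $B$ with compact time support in $I_*$, put
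\[
B^n=B(t_n)-c^nB_*,\qquad c^n=\frac{\int y^n\dv B(t_n)}{\int y^n\dv B_*},
\]
with $c^n=0$ for $t_n\notin I_*$. Then $\int y^n\dv B^n=0$, so the mean of $\mu^n$ drops out of \eqref{dgt}. Also $|\delta c^n|\le C(\tau+\|\delta y^n\|_{H^{-1}})$, which gives \eqref{Bn}. The $c^n$ converge uniformly to $\int u\dv B/\int u\dv B_*$.

By (a) and the hypothesis of (iii), $E(\phi_\eps(t))\to\sigma\Per(u(t))$ in $L^1(0,T)$, and hence almost everywhere along a subsequence. Using (b) and dominated convergence, we pass to the limit in \eqref{dgt}. The result is \eqref{gt} with $\mu=\mu_0+\lambda(t)$, where
\[
\lambda=\frac{\cT_0(u;B_*)-\int u\dv(\mu_0B_*)}{\int u\dv B_*}\in L^2(I_*).
\]
Identity \eqref{gt} determines $\lambda$ uniquely, so these local functions agree on overlaps. A partition of unity in time proves (iii).

Finally, suppose that $u(t)\equiv u_0$ in (ii). Then (a) and \eqref{energy} give $E(\phi_\eps(t))\to\sigma\Per(u_0)$ for all $t$, so (iii) applies. Since $\nabla\mu=0$, it follows that $\cT_0(u_0;B)=0$ whenever $\int u_0\dv B=0$. Thus $u_0$ is critical at fixed volume.
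\end{proof}

\section{Concluding remarks}
With a sufficiently large fixed $S$, the classical stabilized BDF2 scheme bounds the original energy for every time step. Its useful step size is limited by accuracy, at the scale $\eps^{4/3}$. Following a mean curvature flow over a fixed time therefore requires a number of steps $N\gg\eps^{-4/3}$, and any such number suffices. Earlier stability estimates required $N\gtrsim\eps^{-2}$.

The results concern the time-discrete periodic problem with a potential that is quadratic at infinity, and we have not computed $S_0$. The convergence theorems are for constant steps. For the $H^{-1}$ flow, the alternative between moving and frozen interfaces needs no assumption on the limiting energies, but the Gibbs--Thomson law \eqref{gt} does. At the critical scale $\tau\sim\eps^{4/3}$, Theorem \ref{thm:iff} rules out mean curvature flow. A formal computation suggests an additional drag, cubic in the normal velocity, but we have not proved this.

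\end{document}
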